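\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Control of birhythmicity by self-feedback: The exact bifurcation diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linear self-feedback can turn a birhythmic oscillator into a monorhythmic one. For the standard test case, Kaiser's modified van der Pol oscillator, the underlying bifurcation diagram has been known only from approximations and numerical continuation. A recent theorem shows that at most three limit cycles coexist, but it leaves open how often birhythmicity can appear and disappear as the gain is varied. In this paper we derive the diagram for every strength of the nonlinearity. As a function of the amplitude, the velocity gain that sustains a limit cycle is either monotone or has exactly two turning points. Birhythmicity therefore occupies at most one interval of this gain. The two cases are separated by a single analytic curve of cusps, which lies in $0.231<\beta/\alpha^2<0.28$, where $\alpha$ and $\beta$ are the damping parameters. For conjugate self-feedback and $\beta\le0.231\alpha^2$, we further prove that an increasingly negative gain removes birhythmicity at exactly one threshold. The proof combines the three-cycle bound with an exact transport equation for the amplitude curve.
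\end{abstract}

\maketitle

\section{Introduction}

Many self-sustained oscillators can settle into either of two stable rhythms at the same parameter values. This property, birhythmicity, is found in enzyme kinetics, cellular clocks and flow-driven mechanical devices \cite{gold,pf}. When only one rhythm is useful, as in an energy harvester, the other is a hazard, because a disturbance can switch the system to it. A controller should then leave one limit cycle as the only attractor.

The usual test case is Kaiser's modified van der Pol oscillator \cite{kaiser}. Ghosh \emph{et al.} \cite{ghosh} controlled it by delayed feedback. Biswas, Banerjee and Kurths \cite{bbk16} introduced conjugate self-feedback, which uses the position and the velocity with a common gain. Their harmonic balance and numerical continuation show one birhythmic interval of the gain, bounded by two saddle-node bifurcations of limit cycles (SNLC) that meet at a cusp. Pure velocity feedback \cite{bbk17}, filtered feedback \cite{bbk19} and parametric modulation \cite{saha} were later studied by similar means. However, harmonic balance requires weak nonlinearity, and continuation follows only the branches that have been found.

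Exact results come from the theory of Li\'enard equations. For even damping of degree four, Rychkov \cite{rychkov} proved that there are at most two limit cycles, and the bifurcation diagram has one SNLC curve \cite{ggg}. The two-cycle bound was extended to all quartic damping in Ref.~\cite{openai}. Cao, Chen and Tang \cite{cct} gave conditions under which a family with at most two cycles has a single fold. Kaiser's damping has degree six, and for this degree Feng \cite{feng} has recently proved that at most three cycles coexist. This is the strongest result known to us, but it concerns one parameter value at a time. It allows any number of separate birhythmic intervals and any number of cusps. In particular, it does not exclude that birhythmicity, once removed, returns at a stronger gain.

Here we determine the whole diagram, with no smallness assumption. We show that there is at most one birhythmic interval of the velocity gain and exactly one curve of cusps, and we locate this curve. The new ingredient is a deformation of the damping coefficients under which pairs of SNLC points can be born but never destroyed. We then apply the result to the conjugate scheme of Ref.~\cite{bbk16}. The work is entirely analytical.

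\section{The birhythmic oscillator with feedback}

We consider
\begin{equation}\label{model}
\ddot x-\mu p(x)\dot x+x+d\dot x-\kappa x=0,
\end{equation}
where $p=1-x^2+\alpha x^4-\beta x^6$, with $\mu,\alpha,\beta>0$ and $\kappa<1$. Conjugate feedback is the case $\kappa=d$, and velocity feedback is the case $\kappa=0$. Rescaling time by $\omega=\sqrt{1-\kappa}$ gives
\begin{gather}
\ddot x+\epsilon(-g+x^2-\alpha x^4+\beta x^6)\dot x+x=0,\label{scaled}\\
\epsilon=\mu/\omega,\qquad g=1-d/\mu .\nonumber
\end{gather}
Measuring $x$ in units of $(\epsilon\beta)^{-1/6}$, we obtain
\begin{gather}
\ddot x+f(x)\dot x+x=0,\quad f=c+bx^2+ax^4+x^6,\label{normal}\\
c=-\epsilon g,\quad b=\epsilon^{2/3}\beta^{-1/3},\quad a=-\alpha\epsilon^{1/3}\beta^{-2/3}.\nonumber
\end{gather}
Two combinations, neither of which involves $g$, organize the dynamics:
\begin{equation}\label{invariants}
\begin{split}
\sigma&=b/a^2=\beta/\alpha^2,\\
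\lambda&=3a^2-10b=\epsilon^{2/3}\beta^{-4/3}(3\alpha^2-10\beta).
\end{split}
\end{equation}

We use Theorem~1 of Ref.~\cite{feng}, which for Eq.~\eqref{normal} reads as follows.

\smallskip
(F) \emph{For all real $a,b,c$ there are at most three limit cycles, counted with multiplicity. If $c\ge0$, there are at most two.}
\smallskip

Multiplicity means the order of the zero of the displacement of the return map.

\section{Control through self-feedback: Theory}\label{theory}

We first construct an exact amplitude equation. Until the coefficients $a,b$ appear explicitly, $f$ may be any nonconstant even polynomial with positive leading coefficient and $f(0)=c$. We write $F(x)=\int_0^xf$. A prime denotes $d/dx$, and the subscripts $A,c,s$ denote partial derivatives.

\emph{Half-orbits.} Fix $A>0$. In the strip $0<x<A$, the orbit through $(x,\dot x)=(A,0)$ consists of two arcs $\dot x=\pm v_\pm(x)$, where
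\begin{equation}\label{arcs}
v_\pm'=-x/v_\pm\mp f,\qquad v_\pm(A)=0 .
\end{equation}
Such arcs are also the starting point of Refs.~\cite{openai,cct,feng}. They stay positive on $(0,A)$, because $(v_\pm^2)'<0$ when $v_\pm$ is small and $x>0$. They are bounded and $v_\pm\pm F$ decreases, so the limits $v_\pm(0)\ge0$ exist. We put
\[
D=v_+(0)-v_-(0).
\]
The limit $v_+(0)$ can vanish only if the origin is an unstable node ($c\le-2$), and $v_-(0)$ only if it is a stable node ($c\ge2$). At a zero of $D$ both are therefore positive, and $D$ is analytic nearby in $A$ and the coefficients.

Every closed orbit surrounds the origin. It coincides with its image under $(x,\dot x)\to(-x,-\dot x)$, since two curves of equal area cannot be strictly nested. Closed orbits of amplitude $A$ thus correspond to zeros of $D$. The return map is the square of the increasing map $v_+(0)\mapsto v_-(0)$. Hence the multiplicity of a cycle is the order of the zero of $D$ in $A$, and the cycle is hyperbolic and stable exactly when $D_A>0$.

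When $v_\pm(0)>0$, define
\[
E_\pm(x)=\exp\Big(-\int_0^x\frac{\xi\,d\xi}{v_\pm^2}\Big),\qquad \rho_\pm=\frac{E_\pm}{v_\pm},
\]
and let $E=E_++E_-$. By Eq.~\eqref{arcs},
\begin{equation}\label{rho}
\rho_\pm'=\pm f\rho_\pm/v_\pm=\pm fE_\pm/v_\pm^2 .
\end{equation}
Near the turning point the orbit is an analytic graph $x=A-\dot x^2/(2A)+O(\dot x^3)$. It follows that $1/v_\pm$ is integrable, that $\rho_\pm(A)$ is finite and positive, and that $E_\pm(A)=0$. It also follows that a variation $(\delta A,\delta f)$ satisfies $v_\pm\delta v_\pm\to A\,\delta A$ as $x\to A$. Linearizing Eq.~\eqref{arcs} gives $(E_\pm\delta v_\pm)'=\mp E_\pm\delta f$, and hence
\begin{equation}\label{variation}
E_\pm(x)\,\delta v_\pm(x)=A\rho_\pm(A)\,\delta A\pm\int_x^AE_\pm\delta f\,d\xi .
\end{equation}
In particular, $W_\pm=\partial_Av_\pm$ is positive and increasing in $x$, and
\begin{equation}\label{dD}
\delta D=A[\rho_+(A)-\rho_-(A)]\,\delta A+\int_0^AE\,\delta f\,dx .
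\end{equation}
If $v_\pm(0)=0$, Eq.~\eqref{variation} still holds for $x>0$, with $E_\pm$ normalized at an interior point. It gives $|\partial_cv_\pm|\le A$, so $D$ is continuous in $c$ everywhere.

\emph{The amplitude equation.} Equation~\eqref{arcs} also gives
\begin{equation}\label{balance}
(v_+^2-v_-^2)'=-2f\,(v_++v_-).
\end{equation}
Thus $D>0$ if $f\ge0$ on $[0,A]$, and $D<0$ if $f\le0$ there. At every zero we have $D_c=\int_0^AE\,dx>0$. Each amplitude therefore belongs to exactly one value
\begin{equation}\label{amplitude}
c=C(A).
\end{equation}
The function $C$ is analytic in $A$ and the other coefficients, and $D$ has the sign of $c-C(A)$. This is the limit cycle function of a rotated family \cite{duff,cgs}. Stable hyperbolic cycles have $C_A<0$, unstable hyperbolic cycles have $C_A>0$, and critical points of $C$ are multiple cycles.

To control large amplitudes, put $Y=v_--F$, so that $Y'=-x/(Y+F)$. Write $[z]_+=\max(z,0)$. If $F\ge-h$ on $[x_1,x_2]$, then $([Y-h]_+^2)'\ge-2x$ there, and
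\begin{equation}\label{step}
[Y(x_1)-h]_+^2\le[Y(x_2)-h]_+^2+x_2^2-x_1^2 .
\end{equation}
Using this on $[0,A]$, and the fact that $v_++F$ decreases, we find
\begin{equation}\label{crude}
v_-(0)\le A+\max_{[0,A]}(-F),\qquad v_+(0)\ge\max_{[0,A]}F .
\end{equation}
Hence $D>0$ for large $A$, uniformly for $(a,b,c)$ in compact sets. In particular, $C(A)\to-\infty$ as $A\to\infty$. Moreover, $\dot x+F$ decreases while $x>0$, so every orbit entering $x>0$ turns back. It follows that all orbits are bounded in forward time.

For small amplitudes, the substitution $x\to Ax$ shows that $C=\hat C(bZ,aZ^2,Z^3)$ with $Z=A^2$. Here $\hat C$ is the value of $c$ for unit amplitude, as a function of the other three coefficients. It is analytic near zero, and it is odd because $f\to-f$ exchanges the arcs. Its linear part follows from Eq.~\eqref{dD} with $E_\pm=\sqrt{1-x^2}$:
\begin{equation}\label{hb}
\hat C(f_1,f_2,f_3)=-\frac{f_1}{4}-\frac{f_2}{8}-\frac{5f_3}{64}+O(|f|^3).
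\end{equation}
This linear part is the harmonic-balance equation of Ref.~\cite{bbk16}. Thus $C$ is analytic in $Z$ at $Z=0$, with
\begin{equation}\label{small}
C=-bZ/4-aZ^2/8+O(Z^3).
\end{equation}

\emph{Three stability tests.} The following tests are essentially known \cite{ls,massera,feng}. We include short proofs for a cycle of amplitude $A$.

(S1) \emph{If $f$ changes sign once on $(0,A)$, from negative to positive, then $C_A<0$.} By Eq.~\eqref{balance}, $v_+>v_-$ on $(0,A)$, so $E_+/E_-$ increases from 1. Since $v_+/v_-\to1$ at $A$, we get $\rho_+(A)>\rho_-(A)$, that is, $D_A>0$.

(S2) \emph{If $a<0$ and $\sigma\ge7/25$, then $C_A<0$.} Differentiating the scaling relation $D(A,f)=A\,D(1,f(A\,\cdot))$ at a zero of $D$ gives
\[
AD_A=\int_0^Axf'E\,dx=\int_0^AK\,(-E')\,dx,
\]
where $K=x^3(\tfrac23b+\tfrac45ax^2+\tfrac67x^4)$. For $\sigma\ge7/25$ we have $K\ge0$, while $-E'>0$.

(S3) \emph{If $F(A)\le F(x)$ on $[0,A]$, then $C_A>0$.} We have $(v_\pm W_\pm)'=\mp fW_\pm$, and $v_\pm W_\pm\to A$ at $x=A$. With $W=W_++W_-$ it follows that
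\[
\begin{split}
v_+(0)D_A&=\int_0^AfW\,dx\\
&=F(A)W(0)+\int_0^A[F(A)-F]\,W'dx<0 .
\end{split}
\]

\emph{A transport equation.} We now deform the coefficients of Eq.~\eqref{normal} according to
\begin{equation}\label{flow}
\frac{da}{ds}=5,\qquad \frac{db}{ds}=3a .
\end{equation}
This flow conserves $\lambda$, so its orbits are parabolas. It is suggested by the variation of the base level of $x^2/2$ in Refs.~\cite{openai,feng}. That variation changes $f$ by $(f/x)'$, which is singular at $x=0$. Equation~\eqref{flow} keeps only the nonconstant polynomial part:
\[
\partial_sf=3ax^2+5x^4=\Big(\frac{f-c}{x}\Big)'-b .
\]
We insert this into Eq.~\eqref{dD} and integrate by parts. The boundary terms vanish, and $-E_\pm'=xE_\pm/v_\pm^2$. Therefore
\[
D_s+bD_c=\sum_\pm\int_0^A(f-c)\frac{E_\pm}{v_\pm^2}\,dx .
\]
By Eq.~\eqref{rho}, the terms containing $f$ sum to $\sum_\pm\pm[\rho_\pm(A)-\rho_\pm(0)]$. On a cycle $\rho_+(0)=\rho_-(0)$, so this sum equals $D_A/A$. The terms containing $c$ sum to $-cB$, where
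\[
B=\int_0^A\frac{-E'}{x}\,dx=\int_0^\infty\frac{2-E}{x^2}\,dx>0
\]
and $E$ is extended by zero for $x>A$. Dividing by $-D_c$, we obtain the exact equation
\begin{equation}\label{transport}
C_s=\frac{C_A}{A}+b+\Theta\,C,\qquad \Theta=\frac{B}{D_c},
\end{equation}
with $\Theta$ evaluated at $c=C(A)$.

The key property is that $\Theta$ decreases with $A$ at fixed $a,b,c$. Both $B$ and $D_c$ are analytic near a cycle, being the time integrals of $\rho_\pm$ and $\rho_\pm\dot x^2$ along the arcs. Since $\partial_Av_\pm>0$, we have $\partial_AE>0$ on $(0,A)$. Hence $B_A\le0$, and Fatou's lemma gives $\partial_AD_c\ge\int_0^A\partial_AE\,dx>0$. Thus $\Theta_A<0$. Differentiating Eq.~\eqref{transport} in $A$, we conclude that
\begin{equation}\label{key}
C_A=C_{AA}=0,\quad C<0\ \Longrightarrow\ C_{As}=C\,\Theta_A>0 .
\end{equation}

\section{Exact bifurcation analysis}

\subsection{Dynamics as the gain is varied}\label{count}

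We count the critical points of $C$ along the flow \eqref{flow}. For $a<0$ and $\lambda\le0$ we have $\sigma\ge3/10$, and there are none by (S2). Fix $\lambda>0$ and consider the part of the parabola with $a<0$ and $b\ge0$. It is described by $s=a/5\le s_0$, with $b=0$ at $s_0$. Along it $\sigma$ decreases strictly from $3/10$ to $0$. Let $n(s)$ be the number of nondegenerate local maxima of $C$, and let $k(s)$ be the number of degenerate critical points.

\emph{Step 1: These points cannot escape.} Let $s$ range over a compact interval. By Eq.~\eqref{small}, $\partial_Z^2C>0$ on a fixed neighborhood of $Z=0$, so any critical point there is a nondegenerate minimum. Critical values are bounded above, because $f$ must be negative somewhere on a cycle. They are bounded below by (S1), because $f$ has a single positive zero when $c$ is sufficiently negative. By Eq.~\eqref{crude}, the critical amplitudes are then bounded. All points counted by $n$ and $k$ thus lie in a fixed compact interval of $A>0$. By analyticity, there are finitely many for each $s$.

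\emph{Step 2: Maxima are born but never destroyed.} A degenerate critical point $A_*$ at $s=s_*$ is a cycle of multiplicity at least three. By (F), its value $c$ is negative, its multiplicity is exactly three, and the equation $C=c$ has no other solution. Since $C(0+)=0>c$ and $C(\infty)=-\infty$, we have $C_{AAA}<0$. Also, $C_{As}>0$ by Eq.~\eqref{key}. The nearby solutions of $C_A=0$ therefore form a curve
\[
s=s_*+\frac{|C_{AAA}|}{2C_{As}}(A-A_*)^2+O\big((A-A_*)^3\big).
\]
Near $A_*$ there is no critical point for $s<s_*$, and there is one nondegenerate minimum and one nondegenerate maximum for $s>s_*$. Nondegenerate critical points simply persist. Together with Step 1, this shows that $n$ is a left-continuous, nondecreasing step function whose jump at $s$ equals $k(s)$.

\emph{Step 3: The two ends.} For very negative $s$ we have $\sigma\ge7/25$, so $n=0$ by (S2). At $s_0$ the damping is $f=c+x^4(a+x^2)$, which has a single positive zero if $c\le0$. By (S1), all critical values are then positive. By (F) they are nondegenerate. None is a minimum, since its level would be attained at a double zero and at another point, again contrary to (F). Equation~\eqref{small} shows that $C>0$ for small $A$. Hence $n(s_0)=1$ and $k(s_0)=0$.

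The total jump of $n$ is one. Each parabola therefore carries exactly one degenerate critical point, at some $s_*<s_0$. We denote the value of $\sigma$ there by $\sigma_*(\lambda)$. The Jacobian of $(C_A,C_{AA})$ with respect to $(A,s)$ is $-C_{As}C_{AAA}\ne0$. Thus $\sigma_*$ is analytic, and $(c,s)$ unfolds the triple cycle as a nondegenerate cusp.

For $s\le s_*$ there is no maximum. There is then no minimum either, because $C\to-\infty$. For $s_*<s<s_0$ the function $C$ starts downward from zero and has one maximum. It thus has exactly one minimum, which is negative and precedes the maximum. We write $-\epsilon g_+$ for the minimum value and $-\epsilon g_-$ for the maximum value.

It remains to read off the dynamics. The origin repels for $g>0$. It attracts for $g\le0$, since then $f>0$ for small $x\ne0$. Orbits are bounded, so the Poincar\'e--Bendixson theorem applies, and we arrive at the main result.

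\medskip
\noindent\textbf{Theorem 1.} \emph{There is an analytic function $\sigma_*$ on $(0,\infty)$ such that Eq.~\eqref{scaled} has the following properties for all $\epsilon,\alpha,\beta>0$.}

(i) \emph{Suppose that $\lambda\le0$ or $\sigma\ge\sigma_*(\lambda)$. For $g>0$ there is exactly one limit cycle, and it attracts every orbit except the origin. For $g\le0$ the origin attracts every orbit. The cycle is hyperbolic, except at one value of $g$ when $\sigma=\sigma_*(\lambda)$, where it is a nondegenerate cusp.}

(ii) \emph{Suppose that $\lambda>0$ and $\sigma<\sigma_*(\lambda)$. Then exactly two values $g_-<g_+$ admit a nonhyperbolic cycle, and $g_+>0$. Both are nondegenerate SNLC points and depend analytically on $\epsilon,\alpha,\beta$. For all other $g$ the dynamics is given by Table~\ref{tab}.}
\medskip

\begin{table}[t]
\caption{Dynamics below the cusp curve, with $g=1-d/\mu$. Cycles are listed from the inside out, and all are hyperbolic. The third row is absent if $g_-\le0$, and the fourth if $g_-\ge0$.}\label{tab}
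\begin{ruledtabular}
\begin{tabular}{lll}
Gain & Origin & Limit cycles\\
\hline
$g>g_+$ & unstable & stable (large)\\
$\max(0,g_-)<g<g_+$ & unstable & stable, unstable, stable\\
$0<g<g_-$ & unstable & stable (small)\\
$g_-<g\le0$ & stable & unstable, stable\\
$g<g_-$, $g\le0$ & stable & none
\end{tabular}
\end{ruledtabular}
\end{table}

At fixed $\kappa$, birhythmicity thus occupies at most one interval of $d$, and the sequences of states found numerically in Ref.~\cite{bbk16} are the only possible ones. In particular, the large rhythm can coexist with a stable steady state exactly when $g_-<0$, apart from a semistable cycle in the borderline case $g_-=0$.

The other signs of $a$ and $b$ in Eq.~\eqref{normal} need no new argument. For $a,b\ge0$ we have $K>0$ in (S2), so $C$ is decreasing. For $b<0$, the argument of Step 3 shows that $C$ has one critical point, a maximum. This completes the bifurcation diagram of the whole family \eqref{normal}.

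\subsection{Effect of the damping parameters}

By Eq.~\eqref{dD}, both thresholds move monotonically with the damping parameters. With $E$ computed for the double cycle of Eq.~\eqref{scaled},
\[
\frac{\partial g_\pm}{\partial\alpha}=-\frac{\int x^4E\,dx}{\int E\,dx}<0,\qquad
\frac{\partial g_\pm}{\partial\beta}=\frac{\int x^6E\,dx}{\int E\,dx}>0 .
\]

Next we locate the cusp curve. Test (S2) gives $\sigma_*<7/25$. For weak nonlinearity, put $Z=|a|\zeta$ in Eq.~\eqref{hb}:
\[
|a|^{-3}C=-\frac{\sigma\zeta}{4}+\frac{\zeta^2}{8}-\frac{5\zeta^3}{64}+O(a^6).
\]
The cubic has a nondegenerate cusp at $\zeta=8/15$, $\sigma=4/15$. This cusp persists for small $|a|$, and by uniqueness it is the cusp on its parabola. Hence $\sigma_*(0+)=4/15$.

For a lower bound it suffices to show that $C_A>0$ somewhere whenever $\sigma=0.231$, since every parabola with $\lambda>0$ passes through this value. Up to a rescaling of $x$ and the choice of $c$, all such oscillators are given by $F=\eta F_1$, with $\eta>0$ and
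\[
F_1=-0.96x+10x^3-20x^5+11x^7 .
\]
Indeed, $\sigma=30\cdot77/100^2$ for this polynomial. We take $A=0.9$ and put $m=-F_1(A)=0.1225341$ and $P=\eta m$.

The derivative $F_1'$ is a cubic in $x^2$ with signs $-,+,-,+$ at $x=0,\,1/4,\,0.9,\,1$. So $F_1$ falls, rises and falls on $[0,A]$. Its interior minimum lies in $x<1/4$, where $F_1\ge-0.96x+8.75x^3>-0.1224$. Hence $F(A)=-P$ is the minimum of $F$ on $[0,A]$. Also, $F$ is positive at $x^2=0.13$ and $x^2=0.7$, and therefore between these points.

We apply Eq.~\eqref{step} with $h=P,\,0,\,P$ on the three intervals cut out by these two points. This gives
\begin{gather*}
v_-(0)\le U(P)=P+\sqrt{(Y_1-P)^2+0.13},\\
Y_1=\sqrt{(P+\sqrt{0.11})^2+0.57}.
\end{gather*}
The function $Y_1-P$ is positive, decreasing and convex in $P$. Thus $U$ is convex and $U-P$ decreases. Since $U(0)=0.9$ and $U(0.43)<1.167$, we obtain
\begin{equation}\label{upper}
v_-(0)<\begin{cases}0.9+0.63P,&0<P\le0.43,\\ 2.74P,&P\ge0.43 .\end{cases}
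\end{equation}

For the upper arc, $F_1(0.6)=0.3367\ldots>2.74m$, so Eq.~\eqref{crude} gives $v_+(0)>2.74P$. For a second bound, let $E_0=\sqrt{1-x^2/A^2}$. By the inequality of arithmetic and geometric means,
\[
-(v_+E_0)'=\frac{xE_0}{v_+}+\frac{xv_+}{A^2E_0}+fE_0\ge\frac{2x}{A}+fE_0 .
\]
Hence $v_+(0)\ge A+\int_0^AfE_0\,dx$. This integral equals
\[
\frac{\pi A\eta}{4}\Big(-0.96+\frac{30}{4}A^2-\frac{100}{8}A^4+\frac{385}{64}A^6\Big)=0.0782\ldots\times\eta,
\]
which exceeds $0.63P$.

Comparison with Eq.~\eqref{upper} shows that $D>0$ for every $\eta>0$. The cycle of amplitude $0.9$ therefore occurs at some $c<-0.96\eta$. Lowering $c$ subtracts a positive multiple of $x$ from $F$, so $F(A)$ remains the minimum on $[0,A]$. Test (S3) now gives $C_A>0$, and we have proved the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{For all $\lambda>0$,}
\[
0.231<\sigma_*(\lambda)<0.28,
\]
\emph{and $\sigma_*(\lambda)\to4/15$ as $\lambda\to0$.}
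\medskip

Thus, for every $\mu$, case (ii) of Theorem 1 holds if $\beta\le0.231\alpha^2$, and no gain produces birhythmicity if $\beta\ge0.28\alpha^2$. The values $\alpha=0.114$ and $\beta=0.003$ used in Ref.~\cite{bbk16} give $\sigma=0.2308\ldots$ and belong to the first range.

\subsection{Conjugate feedback in the $d$--$\mu$ plane}

For $\kappa=d<1$, Theorem 1 gives the phase portrait at each $d$, with $\epsilon=\mu/\sqrt{1-d}$. However, the thresholds $g_\pm$ now move as $d$ changes, and we must check that they are not crossed repeatedly. In Eq.~\eqref{scaled} the damping is $f=(d-\mu p)/\omega$, with $\omega=\sqrt{1-d}$. Equation~\eqref{dD} gives
\begin{equation}\label{Dd}
\frac{\partial D}{\partial d}=\frac{1}{2\omega^2}\int_0^A(2\omega+f)E\,dx .
\end{equation}
The factor $2\omega+f$ is nonnegative if $d\le2-\mu\max p$. For strong nonlinearity it changes sign, but the integral can still be controlled at a multiple cycle.

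On such a cycle $\rho_+=\rho_-$ both at $x=0$ and at $x=A$. The two functions join into one function $\rho>0$ on the half-cycle, with $\dot\rho=f\rho$ and $E_\pm|dx|=\rho\dot x^2dt$. The equation of motion gives
\begin{align*}
\frac{d}{dt}(\rho\dot x^2)&=-\rho\,(f\dot x^2+2x\dot x),\\
\frac{d}{dt}(\rho x\dot x)&=\rho\,(\dot x^2-x^2).
\end{align*}
Both left-hand sides integrate to zero over the half-cycle. Therefore
\begin{equation}\label{square}
\int_0^A(2+f)E\,dx=\int\rho\,(x-\dot x)^2dt>0 .
\end{equation}
For $d\le0$ we have $\omega\ge1$, so Eq.~\eqref{Dd} is positive. Altogether, $\partial D/\partial d>0$ at every multiple cycle with $d$ in
\[
I=\{d<1:\ d\le\max(0,\,2-\mu\max p)\}.
\]

Now let $\Phi_\pm(d)=g(d)-g_\pm(\epsilon(d))$ on an interval $J\subset I$ where case (ii) holds. At a zero of $\Phi_\pm$, the chain rule gives
\[
\frac{\partial D}{\partial d}=\frac{\partial D}{\partial g}\,\frac{d\Phi_\pm}{dd},\qquad
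\frac{\partial D}{\partial g}=-\epsilon\int_0^AE\,dx<0 .
\]
Each $\Phi_\pm$ can thus cross zero only downward, and so at most once in $J$. By Table~\ref{tab}, the birhythmic gains in $J$ are those with $\Phi_+<0<\Phi_-$ and $d<\mu$. They form one interval or are absent.

For $\sigma\le0.231$, Theorem 2 lets us take $J=I$. By (S1), $g_+$ is bounded above independently of $\epsilon$, so $\Phi_+>0$ for very negative $d$. This proves the last result.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $\beta\le0.231\alpha^2$ and $\mu>0$. Under conjugate feedback, each of the two SNLC bifurcations occurs at most once for $d\in I$, and the birhythmic gains in $I$ form at most one interval. If the uncontrolled oscillator is birhythmic, there is a unique $d_L<0$ such that birhythmicity persists for $d_L<d\le0$, while for every $d<d_L$ the large limit cycle attracts all orbits except the origin.}
\medskip

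The same conclusion holds for any fixed $\sigma<4/15$ and sufficiently small $\mu$, on the range $d\le\mu$, because $\sigma_*(0+)=4/15$. For $\alpha=0.114$ and $\beta=0.003$ one has $\max p<2.61$. At these values Theorem 3 covers all negative gains for every $\mu$, and the entire range $d<1$ for $\mu\le0.38$.

\section{Conclusion}

We have derived the bifurcation diagram of the birhythmic van der Pol oscillator under linear self-feedback for arbitrary nonlinearity. The earlier bound of three cycles limits what can coexist at one gain. The transport equation \eqref{transport} shows, in addition, how these states are arranged in parameter space. There is one cusp curve, two SNLC thresholds below it and none above it. Once a negative velocity gain has removed the small rhythm, no stronger gain can bring birhythmicity back.

Two questions remain open. We have not shown that $\sigma_*$ is monotone. Also, when the two gains are tied together, Theorem 1 gives every phase portrait, but we have not excluded a second birhythmic interval for $d\notin I$, or for $0.231<\sigma<0.28$ apart from the weakly nonlinear case noted above. Monotonicity of $\sigma_*$ would settle the latter range for $d\in I$.

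\end{document}
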